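# Eigenvalue density of the non-Hermitian random Green's matrix in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit of the eigenvalue density of the random Green's matrix of $N\to\infty$ point scatterers at any fixed number density, with no Gaussian or effective-medium approximation. The density collapses onto the line $\mathrm{Im}\,\Lambda=-1$. Its limit is independent of the shape of the sample, has a universal tail, and becomes Lorentzian at low density. Up to logarithms, the mean number of modes with decay rate above $\eta$ is at most $N^{5/6}\eta^{-1/2}$. For a spherical sample this bound is attained over a range of large $\eta$.

## I. Introduction

A Euclidean random matrix (ERM) has elements $f(\mathbf r_i,\mathbf r_j)$, where $f$ is a fixed function and the points $\mathbf r_i$ are random [1]. For Hermitian ERMs with a short-range $f$, limit theorems for the eigenvalue density are available [2]. Waves in a cloud of point scatterers lead to an ERM that is neither Hermitian nor short-ranged, the random Green's matrix [3,4]. Its eigenvalues $\Lambda$ give the frequency shifts and decay rates of the collective modes.

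The general analytic theory of non-Hermitian ERMs is due to Goetschy and Skipetrov [5,6]. They write the matrix as $HTH^\dagger$ and obtain closed equations at large $N$ by assuming that $H$ has independent Gaussian elements. They point out that this assumption misses a family of eigenvalues, mostly near $\mathrm{Im}\,\Lambda=-1$, which becomes dominant at high density. Later studies of the complex spectrum used numerical diagonalization or effective-medium theory [7,8]. Rigorous results concern related problems: the imaginary part of the matrix in a cloud of fixed size [9], the density of states of self-adjoint Poisson point interactions [10], and large resonances of finitely many random points [11]. To our knowledge, no limit theorem was known for the Green's matrix at fixed density.

In this paper we prove such a theorem, for every density. We identify the support of the limiting eigenvalue density, construct its resolvent, and count the eigenvalues that remain away from the support. The main step is a lower bound on a determinant. We follow the strategy of Sjöstrand [12]: use complex symmetry to find one perturbation by point potentials that makes the determinant large, then pass to typical perturbations by complex analysis. Here no perturbation may be added, since only the positions are random. We show that the close pairs already present near the surface of the cloud can play this role.

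## II. Foundations of the non-Hermitian problem

We measure lengths in units of the inverse wave number $1/k_0$. Fix a density $\rho>0$ and an open convex set $\Omega$ that contains the origin and lies in the unit ball. The $N$ points are independent and uniform in $V=R\Omega$, where $R$ is determined by $N=\rho|V|$. The Green's matrix is

$$
A_{ij}=(1-\delta_{ij})\,G(r_{ij}),\qquad G(r)=\frac{e^{ir}}{r},\qquad r_{ij}=|\mathbf r_i-\mathbf r_j|. \tag{1}
$$

We work with $B=A+i$. Its eigenvalues are $\lambda_n=\Lambda_n+i=\omega_n+i\Gamma_n$, where $\omega_n$ is a frequency shift and $\Gamma_n$ a decay rate.

Throughout, $R$ is large and $\ell=\ln R$. The positive constants $C,c$ may depend on $\rho$ and $\Omega$. The exponent $p$ is an absolute constant that may increase from one statement to the next. An event holds *with overwhelming probability* if its failure probability decays faster than every power of $R$.

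The matrix $K=\mathrm{Im}\,B$ has elements

$$
K_{ij}=\frac{\sin r_{ij}}{r_{ij}}=\int_{|\mathbf n|=1}\frac{d\mathbf n}{4\pi}\,e^{i\mathbf n\cdot\mathbf r_i}e^{-i\mathbf n\cdot\mathbf r_j}. \tag{2}
$$

Hence $K\ge0$, and

$$
\Gamma_n\ge0,\qquad \sum_n\Gamma_n=N,\qquad \|(B+iy)^{-1}\|\le 1/y\quad(y>0). \tag{3}
$$

Replace the first exponential in Eq. (2) by its Taylor polynomial of degree $J=\lceil10R\rceil$. Polynomials of degree at most $J$ on the sphere form a space of dimension $(J+1)^2$, so

$$
K=K_0+K_1,\qquad \operatorname{rank}K_0\le CR^2,\qquad \|K_1\|\le Ne^{-R}. \tag{4}
$$

The resolvent $g(z)=N^{-1}\mathrm{Tr}(z-B)^{-1}$ is stable below the real axis, but its values there do not determine the eigenvalue density. For example, a unit mass at $\lambda=i$ and a Lorentzian on the real axis both give $1/(z-i)$. To distinguish such cases we use

$$
\Phi(y)=\ln\left|\frac{\det(B+iy)}{\det(B-iy)}\right|
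=-\frac12\sum_n\ln\left(1-\frac{4y\Gamma_n}{|\lambda_n+iy|^2}\right)
\ge\sum_n\frac{2y\Gamma_n}{|\lambda_n+iy|^2}. \tag{5}
$$

Physically, $e^{-\Phi}$ is the modulus of the determinant of the scattering matrix of the same cloud with absorbing scatterers, that is, of the Livšic characteristic function of $B$ [13].

## III. Theory of the thermodynamic limit

The first result says that $\Phi$ is controlled by the surface of the sample rather than by its volume.

**Theorem 1 (area law).** *For each $y$ with $\ell^p\le y\le R^2$, we have $\Phi(y)\le R^2\ell^p$ with overwhelming probability, uniformly in $y$.*

The proof occupies Appendices B and C. By Eq. (5), the decay rates of the modes with $|\lambda_n|\le y$ sum to at most $2y\Phi(y)$. Apply this for dyadic values of $y$, and use Eq. (3) when $T\ge R$. With overwhelming probability,

$$
\sum_{|\lambda_n|\le T}\Gamma_n\le TR^2\ell^p\qquad\text{for all }T\ge1. \tag{6}
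$$

The second result concerns the resolvent. It is proved in Appendix A.

**Proposition 2.** *For every $y>0$, almost surely,*

$$
1+iy\,g(-iy)=\frac1N\mathrm{Tr}\frac{B}{B+iy}\;\longrightarrow\;h_\rho(y). \tag{7}
$$

*The limit is deterministic and independent of $\Omega$. If $1+y\ge\rho$, then, with an absolute constant $C_0$,*

$$
\left|h_\rho(y)-\frac1{1+y}\right|\le\frac{C_0\sqrt\rho}{(1+y)^{3/2}}. \tag{8}
$$

Together they give our main result.

**Theorem 3 (limit law).** *For every $\rho>0$ there is a probability measure $\nu_\rho$ on the real axis, independent of $\Omega$, such that almost surely*

$$
\frac1N\sum_n\delta_{\Lambda_n+i}\longrightarrow\nu_\rho\quad\text{weakly on }\mathbb C,
\qquad \int\frac{\omega\,d\nu_\rho(\omega)}{\omega+iy}=h_\rho(y). \tag{9}
$$

*The same measure is the limiting eigenvalue distribution of the Hermitian ERM $\mathrm{Re}\,A$, with elements $(1-\delta_{ij})\cos r_{ij}/r_{ij}$.*

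*Proof.* Add a point at infinity to the closed upper half-plane, making it compact, and let $\mu$ be a limit point of the empirical measures. By Eq. (6) and the Borel–Cantelli lemma, $\mu$ is carried by $\mathbb R\cup\{\infty\}$.

The function $\lambda/(\lambda+iy)$ is continuous and equals $1$ at infinity. By Eq. (7), its $\mu$-integral is $h_\rho(y)$ for all rational $y>0$. Letting $y\to\infty$ and using Eq. (8) gives $\mu(\{\infty\})=0$. The same values determine the Stieltjes transform of $\mu$, so the limit point is unique.

Finally, the resolvents of $B$ and $\mathrm{Re}\,A=B-iK$ at $-iy$ differ by a matrix of norm at most $2/y$. By Eq. (4), all but $CR^2$ of its singular values are exponentially small. The two traces thus differ by $o(N)$, and the same argument applies to $\mathrm{Re}\,A$. ∎

## IV. Consequences for the collective modes

### A. Frequency shifts

**Corollary 4.** *As $\rho\to0$, the measure $\nu_\rho$ converges weakly to $d\omega/[\pi(1+\omega^2)]$. For every fixed $\rho$,*

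$$
\nu_\rho(|\omega|>T)\sim\frac{2}{\pi T}\qquad(T\to\infty). \tag{10}
$$

*Proof.* For the Lorentzian, the integral in Eq. (9) equals $1/(1+y)$. The first claim therefore follows from Eq. (8).

Put $U(t)=\nu_\rho(\omega^2>t)$. The real part of Eq. (8), with $s=y^2$, gives $\int_0^\infty U(t)(t+s)^{-2}dt\sim s^{-3/2}$. Karamata's Tauberian theorem for Stieltjes transforms and the monotone density theorem [14, Sec. 1.7] yield $U(t)\sim(2/\pi)t^{-1/2}$. ∎

The limit $N\to\infty$ is taken first here, so the cloud is optically thick. The semicircle reported for dilute clouds of moderate optical thickness [7] belongs to a different regime.

### B. Decay rates

Let $\mathcal N(\eta)$ be the mean number of modes with $\Gamma_n>\eta$.

**Theorem 5.** *For all $\eta>0$,*

$$
\mathcal N(\eta)\le N^{5/6}\eta^{-1/2}\,\ell^{p}. \tag{11}
$$

*If $V$ is the ball of radius $R$ and $N^{1/6}\le\eta\le N^{1/3}\ell^{-p}$, then also*

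$$
\mathcal N(\eta)\ge N^{5/6}\eta^{-1/2}\,\ell^{-p}. \tag{12}
$$

The proof is in Appendix D. Although the mean decay rate is exactly $1$, all but a vanishing fraction of the modes have $\Gamma_n\le N^{-1/3+o(1)}$.

In the range of Eq. (12), the counting function corresponds to a marginal density $\Gamma^{-3/2}$, up to logarithms. The laws $\Gamma^{-1}$ [4] and $\Gamma^{-4/3}$ [7] fitted in finite samples therefore cannot extend over this range as $N\to\infty$.

### C. Comparison with the Gaussian theory

Reference [5] describes eigenvalues filling a two-dimensional domain. From numerical data, it estimates that the eigenvalues missed by the theory become dominant when the density is large. Theorem 3 shows that, as $N\to\infty$, the eigenvalues near $\mathrm{Im}\,\Lambda=-1$ carry all the weight at *every* density.

By Eq. (11), the mean fraction at a fixed distance from this line is at most $N^{-1/6+o(1)}$. This does not conflict with the simulations of Ref. [5], for which $N=10^4$ and $N^{-1/6}\approx0.2$.

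## V. Conclusion

We proved that the eigenvalue density of the random Green's matrix has a thermodynamic limit at any density, and that this limit is the spectral law of a Hermitian ERM. We found its low-density form and its tail, and obtained a bound on the number of rapidly decaying modes that is sharp for large decay rates.

The results concern the scalar kernel (1), not an arbitrary ERM, and say nothing about eigenvectors. We have no closed formula for $\nu_\rho$ at intermediate densities. We have not proved that Eq. (11) is sharp for $\eta<N^{1/6}$.

## Appendix A: Limit of the resolvent by complex scaling

We prove Proposition 2 by continuing the wave number into the complex plane, in the spirit of the dilation method [15].

For $0\le\vartheta=\arg k\le\pi/4$, let $B_k$ have off-diagonal elements $G(kr_{ij})$ and diagonal elements $i$. The elements of $\mathrm{Im}(kB_k)$ are values of $e^{-r\,\mathrm{Im}k}\sin(r\,\mathrm{Re}k)/r$, a product of two positive definite functions. Hence $\mathrm{Im}(kB_k)\ge0$ and $\|(B_k+iy)^{-1}\|\le\sqrt2/y$. For a finite configuration $\Pi$, put

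$$
F_k(\Pi)=\mathrm{Tr}\frac{B_k}{B_k-z}=|\Pi|-z\,\partial_z\ln\det(B_k-z),\qquad z=-iy .
$$

**Adding a point.** A new point with coupling vector $\beta$ multiplies the determinant by $\Sigma-z$, where $\Sigma(z)=i-\beta^T(B_k-z)^{-1}\beta$. It therefore changes $F_k$ by $w+\varepsilon$, where

$$
w=\frac{\Sigma}{\Sigma-z},\qquad \varepsilon=-\frac{z\Sigma'}{\Sigma-z}.
$$

Here $w$ is the new diagonal element of $B_k/(B_k-z)$, so $|w|\le1+\sqrt2$.

Schur complements preserve nonnegativity of the imaginary part. Thus $kz\mapsto k\Sigma$ maps the lower half-plane into the closed upper one. Put $\varsigma=-ie^{i\vartheta}\Sigma$, so that $\mathrm{Re}\,\varsigma\ge0$. The Schwarz–Pick lemma gives $|z\Sigma'|\le\mathrm{Re}\,\varsigma/\cos\vartheta$. On the other hand,

$$
\mathrm{Re}(e^{i\vartheta}w)=\frac{|\varsigma|^2\cos\vartheta+y\,\mathrm{Re}\,\varsigma}{|\varsigma+ye^{i\vartheta}|^2}\ge\frac{\cos\vartheta\;\mathrm{Re}\,\varsigma}{|\Sigma-z|}.
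$$

Consequently

$$
|\varepsilon|\le2\,\mathrm{Re}(e^{i\vartheta}w),\qquad |w+\varepsilon|\le8. \tag{A1}
$$

**Continuity in $k$.** Let $\Pi$ be a Poisson process of intensity $\rho$ in $V$, and set $h_V(k,\rho)=\langle F_k(\Pi)\rangle/(\rho|V|)$. This function is analytic in $k$ inside the sector and continuous up to the real axis.

For $t>1$ we have $F_{tk}(\Pi)=F_k(t\Pi)$. The intensities of $\Pi$ and $t\Pi$ differ in $L^1$ by $2\rho|V|(1-t^{-3})$. Couple the two processes and use Eq. (A1). Letting $t\to1$ gives $|k\,\partial_kh_V|\le48$. By analyticity this also bounds the angular derivative, so, uniformly in $V$,

$$
|h_V(1,\rho)-h_V(e^{i\vartheta},\rho)|\le48\,\vartheta. \tag{A2}
$$

**Existence of the limit.** Let $\mathrm{Im}\,k>0$. Divide space into cubes of side $M\le R$, and delete all matrix elements joining different cubes. The resolvent bound is unchanged. The kernel decays exponentially, so the moduli of the deleted elements have mean sum at most $C_k|V|/M$. This sum bounds the trace norm of the change. The incomplete cubes have total volume at most $CMR^2$. Therefore

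$$
|h_V-h_{[0,M]^3}|\le C_{k,y}\,(1/M+M/R).
$$

It follows that $h_V$ converges to a limit $h(k,\rho)$ independent of $\Omega$. The limit is analytic by Vitali's theorem. By Eq. (A2), convergence extends to $k=1$, and we define

$$
h_\rho(y)=h(1,\rho)=\lim_{\vartheta\downarrow0}h(e^{i\vartheta},\rho).
$$

By Eq. (A1), fixing the number of points at $N$ changes $\langle F_1\rangle$ by at most $8\sqrt N$, and moving one point changes $F_1$ by at most $16$. The bounded-differences inequality and the Borel–Cantelli lemma now give Eq. (7).

**The estimate (8).** The Mecke and perturbation formulas for Poisson processes [16] read $\langle F_k\rangle=\rho\int_V\langle w\rangle$ and $\partial_\rho\langle F_k\rangle=\int_V\langle w+\varepsilon\rangle$. The integrals run over the position of the added point. With Eq. (A1), they give $|\rho\,\partial_\rho h_V|\le2|h_V|$. The integrated form of this inequality passes to the limit.

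Since $h(tk,\rho)=h(k,\rho t^{-3})$, we obtain $|k\,\partial_kh|\le6|h|$. Hence

$$
|h(1,\rho)-h(e^{i\vartheta},\rho)|\le(e^{6\vartheta}-1)\,|h(e^{i\vartheta},\rho)|. \tag{A3}
$$

For $k=e^{i\vartheta}$, put $A_k=B_k-i$ and $s=i(1+y)$. Use $\mathrm{Tr}A_k=0$ and

$$
(A_k+s)^{-1}=s^{-1}-s^{-2}A_k+s^{-2}A_k(A_k+s)^{-1}A_k .
$$

Since $\langle\mathrm{Tr}A_kA_k^\dagger\rangle\le2\pi\rho^2|V|/\sin\vartheta$, this gives

$$
\left|h(e^{i\vartheta},\rho)-\frac1{1+y}\right|\le\frac{2\sqrt2\,\pi\rho}{(1+y)^2\sin\vartheta}. \tag{A4}
$$

Equation (8) follows from Eqs. (A3) and (A4) with $\vartheta=\frac12\sqrt{\rho/(1+y)}$. ∎

## Appendix B: Close pairs near the surface as a Faraday cage

Here we show that a source whose field is small at the close pairs near the surface cannot radiate strongly. In this appendix and the next, the points form a Poisson process of intensity $\rho$ in $V$. This process has exactly $N$ points with probability at least $c/\sqrt N$, so statements of overwhelming probability transfer to the original model.

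Put

$$
a=\ell^{-3},\qquad d_0=10^{-5}a,\qquad L=\ell^b,
$$

where the absolute constant $b$ is chosen below. The *depth* of a point is its distance from the complement of $V$. A *cell* is a cube of the grid of mesh $a$ that lies in $V$, at depth at most $13L\ell$. There are at most $CR^2L\ell^{10}$ cells.

A cell is *active* if it contains exactly two points, and these have the form $\mathbf q\pm d\,\mathbf e/2$, with $|\mathbf e|=1$, $d\le d_0$, and $\mathbf q$ in the concentric cube of side $a/2$. We call such a pair a *dimer*. Let $Y=\{\mathbf q_1,\dots,\mathbf q_m\}$ be the set of dimer centers, and let $X$ be the configuration with the dimers removed. A cell is *vacant* if it contains no point of $X$.

Given $X$, the vacant cells are active independently, with a common probability $\pi_*\ge c\ell^{-18}$. The center, direction and length of a dimer are independent, and the length has density $3d^2/d_0^3$. We may therefore first draw a center $\mathbf q_\sigma$ in every vacant cell $\sigma$, and then decide which cells are active.

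With overwhelming probability every unit ball contains at most $\ell$ points of $X$, and we assume this. Let $B_X$, $K_X$ and $B_Y$ denote the matrices of Sec. II built on the indicated points. Put $W_{j\mu}=G(|\mathbf r_j-\mathbf q_\mu|)$ for $\mathbf r_j\in X$.

**Lemma B.** *For a suitable $b$, with overwhelming probability,*

$$
v^\dagger K_Xv\le L^2\|v\|^2+\|W^Tv\|^2\qquad\text{for all }v\in\mathbb C^X. \tag{B1}
$$

*Proof.* We write $u\lesssim u'$ if $u\le\ell^{b'}u'$ with an absolute exponent $b'$ independent of $b$.

*Step 1: the field.* Choose a smooth radial function $\chi$ supported in $r<a/4$, with $0\le\chi\le Ca^{-3}$ and $\int\chi(\mathbf r)\,r^{-1}\sin r\,d^3r=1$. Convolution with $\chi$ reproduces solutions of the Helmholtz equation. Set

$$
s=\sum_jv_j\,\chi(\cdot-\mathbf r_j),\qquad \phi=G*s .
$$

Then $(\nabla^2+1)\phi=-4\pi s$ and $\phi(\mathbf q_\mu)=(W^Tv)_\mu$. Moreover, $v^\dagger K_Xv=\mathrm{Im}\int\bar s\phi$, which is $1/4\pi$ times the flux of $\phi$ at infinity.

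Let $\theta=e^{-\delta/L}$, where $\delta$ is $(\text{depth}-2)_+$ smoothed over unit balls. Then $\theta=1$ outside $V$, $|\nabla\theta|+|\nabla^2\theta|\le C\theta/L$, and $\theta\le R^{-10}$ at depths above $11L\ell$. The function $\psi=\theta\phi$ satisfies $(\nabla^2+1)\psi=-4\pi f$, where

$$
|f|\le|s|+CL^{-1}\theta\,(|\phi|+|\nabla\phi|)\,\mathbf 1_V .
$$

In particular, $f$ is supported in the $a/4$-neighborhood $V^+$ of $V$.

For each cube $Q$ of the unit grid that meets $V^+$, let $U_Q$ be the supremum of $\theta(|\phi|+|\nabla\phi|)$ on $Q\cap V^+$. Let $\|v\|_Q$ be the norm of $v$ restricted to the points within distance $110$ of $Q$. Define

$$
U^2=\sum_QU_Q^2,\qquad S=\sum_{\sigma\text{ vacant}}|\psi(\mathbf q_\sigma)|^2 .
$$

*Step 2: the vacant cells control the field.* We claim that

$$
U^2\lesssim S+\|v\|^2. \tag{B2}
$$

Take $\mathbf r\in Q\cap V^+$ and $\mathbf r'\in V$ with $|\mathbf r-\mathbf r'|\le a$. Everywhere $|\phi|+|\nabla\phi|\le R^2\|v\|$. So if the depth of $\mathbf r'$ exceeds $12L\ell$, the point $\mathbf r$ contributes at most $R^{-8}\|v\|$ to $U_Q$.

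Otherwise consider $D=\mathbf r'+(V-\mathbf r')/R$. This translate of $\Omega$ contains $\mathbf r'$ and lies in $V$ by convexity. Split $\phi=\phi_1+\phi_2$, where $\phi_1$ comes from the points within distance $100$ of $\mathbf r'$. Then $|\phi_1|+|\nabla\phi_1|\lesssim\|v\|_Q$.

The function $\phi_2$ extends analytically to the complex ball of radius $10$ about $\mathbf r'$, where it is bounded by $R^2\|v\|$. Let $\mathcal P$ be its Taylor polynomial of degree $n=\lceil20\ell\rceil$. Within distance $3$ of $\mathbf r'$, it approximates $\phi_2$ and $\nabla\phi_2$ with error at most $R^{-8}\|v\|$.

Markov's inequality on a convex body [17] states that $\sup_D|\nabla\mathcal P|\le Cn^2\sup_D|\mathcal P|$. It has two consequences:

1. Iterating it and using $an^2\to0$ gives $|\mathcal P(\mathbf r)|+|\nabla\mathcal P(\mathbf r)|\le Cn^2\sup_D|\mathcal P|$.
2. We have $|\mathcal P|\ge\frac12\sup_D|\mathcal P|$ on some ball of radius $c\ell^{-2}$ inside $D$.

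That ball contains at least $c\ell^3$ cells and at most $\ell$ points of $X$, so it contains a vacant cell $\sigma$. Since $\theta(\mathbf r)\le C\theta(\mathbf q_\sigma)$,

$$
\theta(\mathbf r)\big(|\phi|+|\nabla\phi|\big)(\mathbf r)\lesssim|\psi(\mathbf q_\sigma)|+\|v\|_Q+R^{-8}\|v\| .
$$

Squaring and summing over $Q$ proves Eq. (B2).

*Step 3: a pointwise bound.* We use a form of the Morawetz identity [18]. In spherical coordinates about any point $\mathbf r_0$, put $u=r\psi$ and

$$
I(r)=\int d\mathbf n\,\big(|\partial_ru-iu|^2-r^{-2}|\nabla_{\mathbf n}u|^2\big).
$$

The equation $\partial_r^2u+u+r^{-2}\nabla_{\mathbf n}^2u=-4\pi rf$ gives

$$
I'(r)=2r^{-3}\int d\mathbf n\,|\nabla_{\mathbf n}u|^2-8\pi r\,\mathrm{Re}\int d\mathbf n\,\bar f\,(\partial_ru-iu).
$$

We have $I(0)=4\pi|\psi(\mathbf r_0)|^2$, and $I(\infty)=0$ because $\psi$ is outgoing. Therefore

$$
|\psi(\mathbf r_0)|^2\le2\int|f|\left(|\nabla\psi|+|\psi|+\frac{|\psi|}{|\mathbf r-\mathbf r_0|}\right)d^3r .
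$$

Also $v^\dagger K_Xv=\mathrm{Im}\int\bar f\psi$, because $\psi$ and $\phi$ have the same flux.

Both integrals are at most $C\sum_QU_Q\sup_Q|f|$, and $\sup_Q|f|\lesssim\|v\|_Q+U_Q/L$. Using $\|v\|U\le L\|v\|^2+U^2/L$ and Eq. (B2), we find

$$
\sup|\psi|^2+v^\dagger K_Xv\le\mathcal F(v):=\ell^{b_0}\big(S/L+L\|v\|^2\big), \tag{B3}
$$

with an absolute exponent $b_0$ independent of $b$.

*Step 4: sampling.* For independent random Hermitian matrices $H_\sigma$, Theorem 3.6 of Ref. [19] gives

$$
\mathbb P\Big(\lambda_{\max}\big(\textstyle\sum H_\sigma\big)\ge t\Big)\le e^{-t}\,\mathrm{Tr}\exp\textstyle\sum\ln\langle e^{H_\sigma}\rangle .
$$

If $0\le Z_\sigma\le1$, then $\ln\langle e^{-Z_\sigma}\rangle\le-\langle Z_\sigma\rangle/2$. Take as summands the matrices $-Z_\sigma$ and the deterministic matrix $\frac12\sum\langle Z_\sigma\rangle$. It follows that $\frac12\sum\langle Z_\sigma\rangle\le\sum Z_\sigma+t$, except with probability at most $e^{-t}$ times the dimension.

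Apply this on $\mathbb C^X$, with the scalar product defined by $\mathcal F$, to the forms $Z_\sigma(v)=\mathbf 1_{\sigma\text{ active}}|\psi(\mathbf q_\sigma)|^2$. They are bounded by $\mathcal F$ according to Eq. (B3). With $t=\ell^2$ we obtain, for all $v$,

$$
\tfrac12\pi_*S\le\|W^Tv\|^2+\ell^2\mathcal F(v).
$$

Choose $b=b_0+21$, so that $\ell^{b_0+2}/L\le\pi_*/4$. Then $S\le4\|W^Tv\|^2/\pi_*+L^2\|v\|^2$. Inserting this in Eq. (B3) gives Eq. (B1). ∎

## Appendix C: Lower bound on the determinant

We now prove Theorem 1. Condition on $X$, on $Y$ and on the directions of the dimers, and assume Eq. (B1). The lengths $d=(d_1,\dots,d_m)$ remain independent. Take $L^2+1\le y\le R^2$, and put

$$
M=B_X-iy,\qquad \Delta=|\det(B_X+iy)|,\qquad \mathcal E=(m+R^2)\,\ell .
$$

We repeatedly use one comparison between matrices $T,T'$ of size at most $R^4$. Suppose that $\|T^{-1}\|\le R^C$. Suppose also that $T'-T$ is the sum of a matrix of rank at most $C(m+R^2)$ and norm at most $R^C$, and a matrix of norm at most $R^Ce^{-R}$. Then

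$$
|\det T'|\le e^{C\mathcal E}|\det T|. \tag{C1}
$$

Indeed, $|\det(1+H)|\le\prod_j[1+s_j(H)]$, where $s_j$ are the singular values. By Eq. (4), which also holds for $X$ with $|X|$ in place of $N$, the difference $B_X-B_X^\dagger=2iK_X$ is of the required form.

**Analyticity in the lengths.** Let $B(d)$ be the matrix of the full configuration, and define

$$
P_\pm(d)=\Big(\prod_\mu d_\mu^2\Big)\det\big[B(d)\mp iy\big].
$$

Absorb the prefactor by multiplying the two rows of dimer $\mu$ by $d_\mu$. The center of each dimer is at least $a/4$ away from $X$ and from the other centers. So all elements in the dimer rows and columns are analytic and bounded by $R^C$ on a neighborhood of the polydisc $|d_\mu|\le250d_0$.

Compare with $(B_X^\dagger-iy)\oplus1$ for $P_+$, and with $(B_X+iy)\oplus1$ for $P_-$. On this polydisc, Eq. (C1) gives

$$
|P_\pm(d)|\le e^{C\mathcal E}\Delta. \tag{C2}
$$

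**Dimers as tunable scatterers.** We compute $P_+$ modulo terms divisible by some $d_\mu^2$. Use the even and odd combinations $(1,\pm1)/\sqrt2$ on each dimer, and write $z=iy$.

After multiplication by $d_\mu$, the odd row has diagonal element $-(1+zd_\mu)$. Its other elements are divisible by $d_\mu^2$, so this row factors out. The even row has diagonal element $1+(2i-z)d_\mu$. Its couplings are $\sqrt2\,d_\mu W_{j\mu}$ to $X$ and $2d_\mu(B_Y)_{\mu\mu'}$ to the other even modes. Absorbing the factor $1+zd_\mu$ into the even row, we get

$$
P_+\equiv(-1)^m\det\begin{pmatrix}M&\sqrt2\,W\\ \sqrt2\,\hat d\,W^T&1+2\hat d\,B_Y\end{pmatrix},\qquad \hat d=\mathrm{diag}(d_\mu).
$$

Thus, for $I\subset Y$, the Taylor coefficient of $\prod_{\mu\in I}d_\mu$ in $P_+$ is $(-1)^m2^{|I|}p_I$. Here $p_I$ is the principal minor on $X\cup I$ of $\mathcal M(0)$, where

$$
\mathcal M(\zeta)=\begin{pmatrix}M&W\\ W^T&B_Y+\mathrm{diag}(\zeta_\mu)\end{pmatrix}.
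$$

**One coefficient is large.** We show that

$$
\max_I|p_I|\ge e^{-C\mathcal E}\Delta. \tag{C3}
$$

By continuity in $y$, we may assume that $\det M\ne0$. The polynomial $\det\mathcal M(\zeta)$ is affine in each $\zeta_\mu$, with coefficients $p_I$. Choose $\zeta$ to maximize its modulus on $|\zeta_\mu|\le1$, and write $\mathcal M=\mathcal M(\zeta)$.

Let $O$ denote restriction to the $Y$ coordinates, and put $H=O\mathcal M^{-1}O^T$. The numbers $H_{\mu\mu}$ and $H_{\mu\mu}H_{\mu'\mu'}-H_{\mu\mu'}^2$, for $\mu\ne\mu'$, are first and mixed second derivatives of $\det\mathcal M$, divided by $\det\mathcal M$. A function that is affine in each variable has these derivatives bounded by its maximum on the unit polydisc. Both numbers therefore have modulus at most $1$, and $|H_{\mu\mu'}|\le\sqrt2$. This maximal-minor argument for symmetric matrices is known from Ref. [20].

Equation (B1) gives $\mathrm{Im}(v^\dagger Mv)\le\|W^Tv\|^2-\|v\|^2$, and hence $\|v\|\le\|Mv\|+\|W^Tv\|$. Since $\|W\|,\|B_Y\|\le R^3$, every $u\in\mathbb C^{X\cup Y}$ satisfies

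$$
\|u\|\le R^C\big(\|\mathcal Mu\|+\|Ou\|\big). \tag{C4}
$$

Applied to the range of $\mathcal M^{-1}O^T$, this gives $\|\mathcal M^{-1}O^T\|\le R^C(1+\|H\|)$. Because $\mathcal M$ is symmetric, $O\mathcal M^{-1}$ obeys the same bound. A second use of Eq. (C4) gives $\|\mathcal M^{-1}\|\le R^C$.

Now apply Eq. (C1) with $T=\mathcal M$ and $T'=(B_X^\dagger-iy)\oplus1$. We find $\Delta\le e^{C\mathcal E}|\det\mathcal M|\le e^{C\mathcal E}2^m\max_I|p_I|$, which proves Eq. (C3).

By Cauchy's estimate, there is a complex point $\alpha+i\beta$, with $\alpha,\beta\in\mathbb R^m$ and $|\alpha_\mu+i\beta_\mu|\le d_0$, such that

$$
|P_+(\alpha+i\beta)|\ge e^{-C\mathcal E}\Delta. \tag{C5}
$$

**From one point to typical lengths.** We use Cartan's estimate [21, Lecture 11]. Suppose that $f$ is analytic with $|f|\le1$ in a disc of radius $2er$, and that $|f|\ge e^{-E}$ at its center. Then, for $\tau\ge1$, we have $|f|\ge e^{-C\tau E}$ in the concentric disc of radius $r$, outside discs whose radii sum to at most $re^{-\tau}$. We apply it twice to $P_+$, normalized by the bound (C2).

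First consider the curve

$$
d_\mu(t)=(1+t^2)\,d_0/2-t^2\alpha_\mu+t\beta_\mu .
$$

It passes through $\alpha+i\beta$ at $t=i$ and stays in the polydisc $|d_\mu|\le250d_0$ for $|t-i|\le4e$. For real $|t|\le1/10$ it lies in the open cube $(0,d_0)^m$. Cartan's estimate with $r=2$ and $\tau=4$ yields a real point $d^*$ of this cube with $|P_+(d^*)|\ge e^{-C\mathcal E}\Delta$.

Next we restrict to rays, as in multivariate Remez inequalities [22]. Write the random vector of lengths as $d=d^*+t(d'-d^*)$, with $d'$ on the boundary of the cube and $0\le t\le1$. Given $d'$, the density of $t$ is proportional to

$$
t^{m-1}\prod_\mu\big[d^*_\mu+t(d'_\mu-d^*_\mu)\big]^2 .
$$

This is a polynomial of degree below $3m$. By Markov's inequality, the normalized density is at most $Cm^2$. Cartan's estimate in $t$, with $r=1$ and $\tau=\ell^2$, now gives

$$
\mathbb P\big(|P_+(d)|<e^{-C\mathcal E\ell^2}\Delta\big)\le Cm^2e^{-\ell^2}.
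$$

Together with Eq. (C2) for $P_-$, this shows that $\Phi(y)=\ln|P_-/P_+|\le C\mathcal E\ell^2$ with overwhelming probability. Since $m\le CR^2L\ell^{10}$, Theorem 1 follows. ∎

## Appendix D: Number of rapidly decaying modes

This appendix proves the two bounds of Theorem 5.

**Upper bound.** We first estimate the trace norm of $B$. Choose a cutoff $\kappa(r)$, with uniformly bounded derivatives, that vanishes for $r\le1$ and $r\ge2R+1$ and equals $1$ on $[2,2R]$. Fourier inversion gives

$$
\kappa(r)G(r)=\frac2\pi\int_0^\infty q\,\tilde\kappa(q)\,\frac{\sin qr}{qr}\,dq,\qquad
\tilde\kappa(q)=\int_0^\infty\kappa(r)e^{ir}\sin qr\,dr .
$$

Integration by parts shows that $|\tilde\kappa(q)|\le C\min(R,|q-1|^{-1},|q-1|^{-3})$. Each matrix $\sin(qr_{ij})/(qr_{ij})$ is nonnegative with trace $N$. The matrix with kernel $\kappa G$ therefore has trace norm at most $CN\ell$.

The moduli of the elements of the remainder have mean sum at most $CN$. Weyl's inequality thus gives $\langle\sum_n|\lambda_n|\rangle\le CN\ell$. With Eq. (6), for $T\ge1$,

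$$
\mathcal N(\eta)\le\frac{TR^2\ell^p}{\eta}+\frac{CN\ell}{T}.
$$

The choice $T=\sqrt{R\eta}$ proves Eq. (11) for $\eta\ge1/R$. For smaller $\eta$ the bound exceeds $N$.

**Lower bound.** Let $V$ be the ball of radius $R$, and let $\sqrt R\le\eta\le R$. Put $z=\omega-i\eta$ and $\mathcal R=(B-z)^{-1}$. Computing $-\mathrm{Im}\,\mathrm{Tr}\,\mathcal R$ in two ways gives

$$
\sum_n\frac{\Gamma_n+\eta}{|\lambda_n-z|^2}=\mathrm{Tr}\,\mathcal R(K+\eta)\mathcal R^\dagger .
$$

Schur's inequality states that $\sum_n|\lambda_n-z|^{-2}\le\mathrm{Tr}\,\mathcal R\mathcal R^\dagger$. With real spherical harmonics, $K=\sum_{lm}u_{lm}u_{lm}^T$, where $u_{lm}$ is the vector of values of $\sqrt{4\pi}\,j_l(r)Y_{lm}$ at the points. Hence

$$
\sum_n\frac{\Gamma_n}{|\lambda_n-z|^2}\ge\sum_{lm}\|\mathcal Ru_{lm}\|^2. \tag{D1}
$$

Take $\sqrt{R\eta}\le\omega\le2\sqrt{R\eta}$ and $l+1\le R/4$. Let $\xi=rh_l^{(1)}(r)$. The Wronskian and the known modulus of $\xi$ [23] give

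$$
\frac{\xi'}{\xi}=\frac{(|\xi|^2)'}{2|\xi|^2}+\frac{i}{|\xi|^2},\qquad
|\xi|^2=\sum_{j=0}^l\frac{(2j)!}{4^jj!^2}\frac{(l+j)!}{(l-j)!}\,r^{-2j}.
$$

The $j$th coefficient is at most $(l+1)^{2j}$. So for $r\ge R/2$ we have $1\le|\xi|^2\le4/3$ and $(|\xi|^2)'=O(1/R)$.

Let $\chi_0$ and $\chi_1$ be fixed smooth steps that rise from $0$ to $1$ on $[1/2,3/4]$ and on $[0,1]$, respectively. Define

$$
\alpha(r)=\chi_0(r/R)\exp\left[-\frac{2\pi i\rho}{\omega}\int_r^R|\xi(s)|^2\chi_1(R-s)\,ds\right],\qquad
\phi=\alpha\,h_l^{(1)}Y_{lm},
$$

and

$$
w=-\frac{(\nabla^2+1)\phi}{4\pi\rho}=-\frac{\alpha''+2\alpha'\xi'/\xi}{4\pi\rho}\,h_l^{(1)}Y_{lm}.
$$

The source $w$ is supported in $R/2\le r\le R$, and $\rho\,G*w=\phi$ because $\phi$ is outgoing. The factor multiplying $h_l^{(1)}Y_{lm}$ in $w$ is $\alpha/\omega+O(1/R)$ for $r\le R-1$, and $O(1/\omega)$ in the last unit layer. Thus

$$
\int_V|w|^2\le\frac{CR}{\omega^2},\qquad \int_V|\phi-\omega w|^2\le\frac{C\omega^2}{R}.
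$$

Let $\hat w$ be the vector of values $w(\mathbf r_j)$. Given $\mathbf r_j$, the component $(A\hat w)_j$ has mean $(1-1/N)\phi(\mathbf r_j)$ and variance at most $\rho\,(|G|^2*|w|^2)(\mathbf r_j)$. Since $\int_V|G(|\mathbf r-\mathbf r'|)|^2d^3r\le CR$,

$$
\big\langle\|(B-z)\hat w\|^2\big\rangle\le C\left[\frac{\omega^2}{R}+(\eta^2+R)\frac{R}{\omega^2}\right]\le C\eta .
$$

Outside $V$ we have $\phi=h_l^{(1)}Y_{lm}$. The partial-wave expansion of $G$ then gives $4\pi i\rho\int j_lY_{lm}w=1$, that is, $|\langle\hat w^Tu_{lm}\rangle|=(4\pi)^{-1/2}$. By symmetry of $B$,

$$
\hat w^Tu_{lm}=[(B-z)\hat w]^T\,\mathcal Ru_{lm}.
$$

The Cauchy–Schwarz inequality yields $\langle\|\mathcal Ru_{lm}\|^2\rangle\ge c/\eta$. Sum this over the at least $cR^2$ admissible pairs $(l,m)$, and integrate Eq. (D1) over $\omega$. The result is

$$
\Big\langle\sum_n\frac{\Gamma_n}{\Gamma_n+\eta}\Big\rangle\ge cR^{5/2}\eta^{-1/2}. \tag{D2}
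$$

For any $\eta'>0$, the left side is at most $\mathcal N(\eta')+\eta^{-1}\int_0^{\eta'}\mathcal N(t)\,dt$. Choose $\eta=\eta'\ell^{3p}$, with $p$ as in Eq. (11). That bound makes the integral term $O(\ell^{-p/2}R^{5/2}\eta^{-1/2})$, which is negligible in Eq. (D2). Hence $\mathcal N(\eta')\ge cR^{5/2}\eta'^{-1/2}\ell^{-3p/2}$. After increasing $p$, this is Eq. (12). ∎
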